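\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\SR}{C^{SR}}
\newcommand{\Rand}{\textsf{Rand}}
\newcommand{\Unif}{\textsf{Uniform}}
\newcommand{\Hold}{\textsf{Hold}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\sech}{sech}

\title{\bf MinSum Coordination Mechanisms Beyond the Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider selfish scheduling on unrelated machines, with the weighted sum of completion times as the social cost. The best price of anarchy known for a coordination mechanism has been $32/15\approx2.133$, proved by Cole, Correa, Gkatzelis, Mirrokni and Olver for their policy \Rand. Their bound improves to $\pi/2$ when individual jobs are negligible.

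First, we determine the price of anarchy of \Rand\ exactly. It is the maximum of an expression in Jacobi's theta function, and is approximately $2.0825$. Next, we give a simple policy that achieves $4/3$ for negligible jobs, and prove this optimal among anonymous, scale-free, strongly local policies. Finally, we give a strongly local policy, using randomization and delays, whose price of anarchy is at most $40/21<1.905$ on all instances. No anonymous, scale-free, strongly local policy beats $49/30>1.633$.
\end{abstract}

\section{Introduction}

When jobs choose their own machines, a designer can influence the outcome through the rule by which each machine serves its jobs. A collection of such rules is a \emph{coordination mechanism}~\cite{CKN}. Its \emph{price of anarchy} (PoA) compares the worst equilibrium with the best schedule available to a central planner.

For weighted completion time on unrelated machines, Cole et al.~\cite{Cole} showed that Smith's Rule has PoA $4$ and that proportional sharing has PoA $(3+\sqrt5)/2$. They placed the PoA of the randomized policy \Rand\ between $5/3$ and $32/15$. This leaves two questions: how good is \Rand, and how good can any policy be? We answer the first completely. We answer the second for negligible jobs and narrow it in general.

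\paragraph{Our Results.}
Our main result is a strongly local policy, \Hold, with PoA at most $40/21$ (Theorem~\ref{thm:hold}). It runs the jobs in a random order and then delays their release. All delays count towards the social cost, while the optimum has none.

A new policy is needed to get below $2$, because the PoA of \Rand\ is exactly
\[
\max_{0<t<1}\ \frac{1-t}{8}\Bigl(\theta(t)+\sqrt{\theta(t)^2+8}\Bigr)^2\approx2.0825,
\qquad \theta(t)=\sum_{k\in\mathbb Z}t^{k^2}
\]
(Theorem~\ref{thm:rand}). This is also the best value attainable by a prompt non-preemptive strongly local policy that induces exact potential games.

For negligible jobs, it is better to multiply each ratio of processing time to weight by an independent uniform random number and sort. This policy, \Unif, improves $\pi/2$ to $4/3$ (Theorem~\ref{thm:unif}). The matching lower bound holds for all anonymous scale-free strongly local policies, even with preemption and delays. The same argument gives the lower bound $49/30$ for general instances (Theorem~\ref{thm:lower}).

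Our upper bounds hold for pure, mixed and coarse correlated equilibria, and our lower bounds use pure equilibria. We do not show that \Hold\ or \Unif\ always has a pure equilibrium. Mixed equilibria exist, since the games are finite.

\paragraph{Other Related Work.}
The closest later work is by Kashaev~\cite{Kas}, who recovers $32/15$ by semidefinite dual fitting and extends it to congestion games. He obtains $2$ for \Rand\ when weights are proportional to processing times, and also when the optimum is itself required to use \Rand. Caragiannis, Gkatzelis and Vinci~\cite{CGV} interpret mechanisms of this kind through Shapley values. Their factor $1.81$ concerns a centralized algorithm, not the cost of an equilibrium.

We use the inner products of~\cite{Cole} and the smoothness framework of Roughgarden~\cite{Rou}. That delays can improve equilibria is observed in~\cite{Cole}; overcharging plays a similar role in cost sharing~\cite{CGS}. Our lower bound construction follows the ideas behind the tightness of smoothness in congestion games~\cite{CFKKM,Rou,BGR}, and Poisson loads also appear in the study of optimal taxes~\cite{PG}. The analysis of \Rand\ combines the linear programming method of Cohn and Kumar~\cite{CK} with Beurling--Selberg interpolation~\cite{GV,Vaa}.

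\section{Preliminaries}

Job $j$ has weight $w_j>0$ and processing time $p_{ij}\in(0,\infty]$ on machine $i$. Each job picks a machine to minimize its expected completion time, that is, the expected time at which it is released. The social cost $C(x)$ of an assignment $x$ is the weighted sum of these times. We write $\SR(x)$ for the cost when every machine uses Smith's Rule, so that $\OPT=\min_x\SR(x)$. We also put $\eta(x)=\sum_jw_jp_{x_jj}$.

A \emph{strongly local} policy sees only the jobs on its machine, with their weights and their processing times there. We call such a multiset of pairs $(w_j,p_j)$ a \emph{list}, and put $\rho_j=p_j/w_j$. All machines use the same policy, and $c_j(X)$ is the expected completion time of $j$ in the list $X$. The list $X+j$ is $X$ with a new copy of $j$ added.

A policy is \emph{prompt} if it neither idles nor delays releases. It is \emph{monotone} if adding a job never decreases any $c_j$. It is \emph{regular} if it is anonymous and scale-free: $c_j(X)$ depends only on $(w_j,p_j)$ and the multiset $X$, is unchanged when all weights are scaled, and scales with the processing times. The three policies we analyze are monotone and regular.

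For a list $X$, let
\[
w(X)=\sum_{j\in X}w_j,\quad Q(X)=\sum_{j\in X}w_j^2,\quad \eta(X)=\sum_{j\in X}w_jp_j,\quad C(X)=\sum_{j\in X}w_jc_j(X).
\]
Put $X_y=\{j\in X:\rho_j\ge y\}$ and $f_X(y)=w(X_y)$. Unadorned norms and inner products are those of $L_2(0,\infty)$. As in~\cite{Cole}, the cost of Smith's Rule satisfies
\begin{equation}\label{eq:smith}
2\SR(X)=\sum_{j,k\in X}w_jw_k\min\{\rho_j,\rho_k\}+\eta(X)=\|f_X\|^2+\eta(X)=\int_0^\infty\bigl(w(X_y)^2+Q(X_y)\bigr)dy.
\end{equation}

Summing in order of completion shows that every policy satisfies
\begin{equation}\label{eq:feas}
\sum_{j\in T}p_jc_j\ \ge\ \sum_{j\in T}p_j^2+\sum_{\{j,k\}\subseteq T}p_jp_k
\end{equation}
for every set $T$ of jobs on a machine. Here and below, $\{j,k\}$ ranges over unordered pairs of distinct jobs. We need the converse.

\begin{theorem}[Queyranne~\cite{Que}]\label{thm:que}
If a vector $(c_j)_{j\in S}$ satisfies \eqref{eq:feas} for all $T\subseteq S$, then it is coordinatewise at least a convex combination of the completion time vectors of the orderings of $S$.
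\end{theorem}

The total cost of separate deviations by the jobs of $Y$ to a machine holding $X$ is
\[
D(X,Y)=\sum_{j\in Y}w_jc_j(X+j).
\]

\begin{lemma}[Smoothness~\cite{Rou}]\label{lem:smooth}
Let $\mu<1$. Suppose a monotone policy satisfies $D(X,Y)\le\mu C(X)+\lambda\SR(Y)+\lambda'\eta(Y)$ for all lists $X,Y$. Then for every assignment $x^*$, every coarse correlated equilibrium has expected cost at most $(\lambda\SR(x^*)+\lambda'\eta(x^*))/(1-\mu)$.
\end{lemma}
\begin{proof}
Let $X_i,X_i^*$ be the lists on machine $i$ under $x,x^*$. Then $\sum_jw_jc_j(x_{-j},x_j^*)\le\sum_iD(X_i,X_i^*)$, where monotonicity covers the jobs with $x_j=x_j^*$. At equilibrium the expectation of the left side is at least that of $C(x)$. Apply the hypothesis and rearrange.
\end{proof}

Both new policies use a smoothed version of $f_X$.

\begin{lemma}\label{lem:u}
Let $m\ge2$ and $u_X(y)=\sum_{k\in X}w_k\min\{1,(\rho_k/y)^m\}$. Then $\|u_X\|^2=\frac{2m}{2m-1}\ip{f_X,u_X}$.
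\end{lemma}
\begin{proof}
The function $u=u_X$ is continuous, and $yu'=m(f_X-u)$ except at finitely many points. Multiply by $u$ and integrate. Integration by parts gives $\int yuu'=-\frac12\|u\|^2$.
\end{proof}

\section{Prompt Randomized Coordination Mechanisms}

\subsection{The Price of Anarchy of Rand}

\Rand\ runs $k$ before $j$ with probability $\rho_j/(\rho_j+\rho_k)$. Define
\[
\ip{X,Y}_R=\sum_{k\in X,\,j\in Y}w_jw_k\frac{\rho_j\rho_k}{\rho_j+\rho_k}.
\]
This form is positive semidefinite, since $\frac{rs}{r+s}=\int_0^\infty e^{-y/r}e^{-y/s}dy$. As shown in~\cite{Cole},
\begin{equation}\label{eq:randcost}
C(X)=\|X\|_R^2+\tfrac12\eta(X),\qquad D(X,Y)=\ip{X,Y}_R+\eta(Y).
\end{equation}
Write $\theta=\theta(t)$, $R=\sqrt{\theta^2+8}$ and $F(t)=\frac{1-t}8(\theta+R)^2$.

\begin{theorem}\label{thm:rand}
The price of anarchy of \Rand\ is exactly $\max_{0<t<1}F(t)\approx2.0825$.
\end{theorem}

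The worst case turns out to have ratios $\rho_j$ in geometric progression. To see where $\theta$ comes from, put $\Delta=\ln(1/t)$, $a_j=\sqrt{w_jp_j}$ and $\rho_j=e^{2\Delta z_j}$. Then
\begin{equation}\label{eq:kernels}
2\|Y\|_R^2=\sum_{j,k}a_ja_k\sech\Delta(z_j-z_k),\qquad
2\SR(Y)=\sum_{j,k}a_ja_ke^{-\Delta|z_j-z_k|}+\sum_ja_j^2.
\end{equation}
Jacobi's two-squares identity states that $\sum_{k\in\mathbb Z}\sech(\Delta k)=\theta^2$.

The function $2(1-t)\theta'(t)-R$ is positive at $t=0.244$, where its terms are $3.2000\ldots$ and $3.1992\ldots$. It is negative at $t=0.245$, where they are $3.1980\ldots$ and $3.2002\ldots$. Let $t_0$ be a zero in between. At $t=t_0$, define
\[
\alpha=\tfrac12(1-t)\theta R,\qquad v(z)=\alpha e^{-\Delta|z|}-\sech\Delta z,\qquad
\Sigma=\sum_{k\in\mathbb Z}v(k)=\alpha\frac{1+t}{1-t}-\theta^2.
\]
The next lemma, proved in Appendix~\ref{app:lattice}, says that equal masses on the integers are asymptotically extremal.

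\begin{lemma}\label{lem:lattice}
For all reals $z_j$ and all $a_j\ge0$, we have $\sum_{j,k}a_ja_kv(z_j-z_k)\ge\Sigma\sum_ja_j^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
Take $t=t_0$, $\mu=\theta/(\theta+R)$ and $\lambda=(1-\mu)F(t)$. Then $4\lambda\mu=\alpha$ and $\Sigma+\alpha=\theta(R-\theta)=8\mu$. By \eqref{eq:kernels}, Lemma~\ref{lem:lattice} therefore reads
\[
\tfrac1{4\mu}\|Y\|_R^2+\eta(Y)\le\lambda\SR(Y).
\]
Since $\ip{X,Y}_R\le\mu\|X\|_R^2+\frac1{4\mu}\|Y\|_R^2$, equation \eqref{eq:randcost} gives $D(X,Y)\le\mu C(X)+\lambda\SR(Y)$. By Lemma~\ref{lem:smooth}, the PoA is at most $F(t_0)$. Appendix~\ref{app:lower} shows that it is at least $F(t)$ for every $t\in(0,1)$.
\end{proof}

\begin{proposition}
A prompt non-preemptive strongly local policy that always induces exact potential games has the same expected completion times as \Rand.
\end{proposition}
\begin{proof}
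We use a recursion like that of Hart and Mas-Colell~\cite{HM}. Give the jobs of a list $S$ one shared machine and one private machine each. The potential of this game, adjusted by the constant private costs, is a function $\Phi$ on subsets of $S$ with $\Phi(\emptyset)=0$ and $w_jc_j(T)=\Phi(T)-\Phi(T-j)$.

Every ordering of $T$ without delays satisfies \eqref{eq:feas} with equality. Hence $\sum_{j\in T}\rho_j(\Phi(T)-\Phi(T-j))$ does not depend on the policy, and this determines $\Phi$ by induction on $|T|$. Finally, \Rand\ is a policy of the stated kind~\cite{Cole}.
\end{proof}

\subsection{An Optimal Mechanism for Negligible Jobs}

\Unif\ draws independent numbers $U_j$ uniformly from $[0,1]$ and runs the jobs in increasing order of $U_j\rho_j$.

\begin{theorem}\label{thm:unif}
Under \Unif, for every assignment $x^*$, every equilibrium has cost at most $\frac43\bigl(\SR(x^*)+\eta(x^*)\bigr)$.
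\end{theorem}
\begin{proof}
Job $k$ precedes $j$ with probability $\rho_j/(2\rho_k)$ if $\rho_j\le\rho_k$, and $1-\rho_k/(2\rho_j)$ otherwise. Taking $m=2$ in Lemma~\ref{lem:u}, this gives $c_j(X+j)=p_j+\frac12\int_0^{\rho_j}u_X$. Consequently
\[
C(X)=\tfrac12\ip{f_X,u_X}+\tfrac12\eta(X)\ge\tfrac38\|u_X\|^2.
\]
Using \eqref{eq:smith},
\[
D(X,Y)=\tfrac12\ip{f_Y,u_X}+\eta(Y)\le\tfrac3{16}\|u_X\|^2+\tfrac13\|f_Y\|^2+\eta(Y)
\le\tfrac12C(X)+\tfrac23\SR(Y)+\tfrac23\eta(Y).
\]
Now apply Lemma~\ref{lem:smooth}.
\end{proof}

The constant $4/3$ is optimal even if we allow a larger error term. For an instance, let $\bar\eta=\sum_jw_j\max\{p_{ij}:p_{ij}<\infty\}$. The following is proved in Appendix~\ref{app:lower}.

\begin{theorem}\label{thm:lower}
Let $\gamma,K\ge0$. Suppose that under a regular policy, every pure Nash equilibrium $x$ of every instance satisfies $C(x)\le\gamma\OPT+K\bar\eta$. Then $\gamma\ge4/3$. If $K=0$, then $\gamma\ge49/30$. If $K=0$ and the policy is prompt, then $\gamma\ge(1+\sqrt{33})/4>1.686$.
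\end{theorem}

\section{Improvements with Delays}

We now work backwards from the smoothness inequality. We prescribe completion times for which it holds, and then check that a machine can realize them.

In this section $u_X$ is the function of Lemma~\ref{lem:u} with $m=3$, and $b_+=\max\{b,0\}$. For a set $T$ of jobs and a number $u\ge w(T)$, let
\[
N(T,u)=\sum_{j\in T}w_j(3w_j-u)+\frac34\sum_{\{j,k\}\subseteq T}w_jw_k.
\]
Define $g_X(y)\ge0$ and $\Psi$ by
\begin{align*}
g_X(y)^2&=u_X(y)^2+\frac3{10}\max_{T\subseteq X_y}\frac{N(T,u_X(y))_+^2}{Q(T)},\\
\Psi(w,g)&=w^2+wg+\tfrac14(2w-g)_+^2,
\end{align*}
where the empty set contributes $0$ to the maximum. The policy \Hold\ is specified by
\begin{equation}\label{eq:hold}
w_jc_j(X+j)=\frac23\int_0^{\rho_j}\Psi\bigl(w_j,g_X(y)\bigr)\,dy.
\end{equation}
One may think of $g_X(y)$ as a price at level $y$. The maximum raises the price when a few jobs carry most of the load.

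\begin{theorem}\label{thm:hold}
The times \eqref{eq:hold} can be realized by a strongly local policy that runs the jobs non-preemptively in a random order and delays their release. Its price of anarchy is at most $40/21$.
\end{theorem}

\paragraph{Monotonicity.}
Put $f=w(T)$ and $r=\sqrt{Q(T)}$, so that $r\le f\le u$. Then
\begin{equation}\label{eq:Nbound}
N(T,u)=r(3r-u)-(f-r)\bigl(u-\tfrac38(f+r)\bigr)\le r(3r-u)\le2r^2.
\end{equation}
So the derivative of $u^2+\frac3{10}N(T,u)_+^2/Q(T)$ in $u$ is at least $2u-\frac65f>0$. Hence $g_X(y)$ cannot decrease when a job is added to $X$. Since $\Psi$ is nondecreasing in $g\ge0$, the times \eqref{eq:hold} are monotone.

\paragraph{The surplus at one level.}
Fix a list $S$ and a level $y$. For $j\in S_y$ we have $g_{S-j}(y)\ge u_{S-j}(y)=u_S(y)-w_j$. We may therefore define $\delta_j=\delta_j(y)\ge0$ by
\begin{equation}\label{eq:delta}
\Psi(w_j,g_{S-j}(y))=w_ju_S(y)+\tfrac14\delta_j^2.
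\end{equation}
Both claims of the theorem rest on the following bound.

\begin{lemma}\label{lem:key}
If $j\in T\subseteq S_y$, then $\delta_j\ge w_jN(T,u_S(y))/Q(T)$.
\end{lemma}
\begin{proof}
Scale the weights so that $w_j=1$. Put
\[
u=u_{S-j}(y),\qquad g=g_{S-j}(y),\qquad d=2-u,\qquad s=N(T,u+1)/Q(T).
\]
By \eqref{eq:Nbound}, $s\le2$. We must show that $\delta_j\ge s$, where
\[
\delta_j^2=4(g-u)+(2-g)_+^2.
\]
This expression is nondecreasing in $g\ge u$, so $\delta_j\ge d_+$. We may thus assume $s>d_+$. In particular $T\ne\{j\}$, since that would give $s=d$.

Let $r=\sqrt{Q(T-j)}$ and $n=N(T-j,u)/r$. The definition of $N$ gives
\[
(1+r^2)s=rn+d-\tfrac14w(T-j)\le rn+d-\tfrac14r.
\]
With the positive numbers $A=rs$ and $B=(s-d)/r$, this inequality and \eqref{eq:Nbound} become
\[
A+B+\tfrac14\le n\le3r-u\le2r.
\]
The definition of $g$ gives $g^2\ge u^2+\frac3{10}n^2$.

\smallskip\noindent\emph{Case 1: $d\ge s^2/4$.}
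At $g^2=u^2+s^2-d^2$ we have $g\le2$ and $\delta_j=s$. So it suffices to prove $s^2-d^2\le\frac3{10}n^2$. Now
\[
s^2-d^2=2AB-r^2B^2\le2B(n-B-\tfrac14)-\tfrac14n^2B^2.
\]
It therefore suffices that $(\frac3{10}+\frac14B^2)n^2-2Bn+2B(B+\frac14)\ge0$. The discriminant of this quadratic in $n$ is nonpositive when $B\le(\frac35+\frac12B^2)(B+\frac14)$. That follows from $\frac12B^3-\frac25B+\frac3{20}>0$, which holds for all $B\ge0$ (the minimum is at $B^2=4/15$).

\smallskip\noindent\emph{Case 2: $d<s^2/4$.}
It suffices to prove $g\ge u+s^2/4$, and hence that $us^2/2+s^4/16\le\frac3{10}n^2$. Using $s-d>s(1-s/4)$ and $s=A/r\le2A/n$, we get
\[
\frac{us^2}2+\frac{s^4}{16}=s^2\Bigl(1-\frac s4\Bigr)^2+\frac{s^2(s-d)}2\le AB\Bigl(1+\frac s4\Bigr)\le n^2ab\Bigl(1+\frac a2\Bigr),
\]
where $a=A/n$ and $b=B/n$.

If $b\le1/3$, then $ab(1+a/2)\le b(1-b)(3-b)/2\le8/27<0.3$. If $b>1/3$, then $n<3B<9$, because $B\le u/r<3$. Hence $a+b\le1-\frac1{4n}<\frac{35}{36}$. The maximum of $\xi(1-\xi)(1+\xi/2)$ on $[0,1]$, attained at $\xi=(\sqrt7-1)/3$, is below $0.316$. So $ab(1+a/2)\le0.316\,(35/36)^2<0.3$.
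\end{proof}

\paragraph{Realizing the completion times.}

\begin{lemma}\label{lem:feasible}
For every list $S$, the times $c_j(S)$ given by \eqref{eq:hold} satisfy \eqref{eq:feas} for all $T\subseteq S$.
\end{lemma}
\begin{proof}
By monotonicity it is enough to treat $T=S$. Let $\tau(\xi)=\xi/2+\xi^2/4$. At level $y$, for $j\in S_y$, put $\tau_j=\tau(y/\rho_j)$ and $\omega_j=\rho_j\tau_j$.

Lemma~\ref{lem:key} gives $\sum_{j\in T}w_j\delta_j\ge N(T,u_S)$ for every $T\subseteq S_y$. Apply this to $T=\{j:\omega_j>\xi\}$ and integrate over $\xi>0$:
\[
\sum_{j\in S_y}\omega_jw_j\delta_j\ge\sum_{j\in S_y}\omega_jw_j(3w_j-u_S)+\frac34\sum_{\{j,k\}\subseteq S_y}w_jw_k\min\{\omega_j,\omega_k\}.
\]
Combine this with \eqref{eq:hold}, \eqref{eq:delta} and $\frac14\delta_j^2\ge\tau_jw_j\delta_j-\tau_j^2w_j^2$. We obtain
\begin{align*}
\frac32\sum_jp_jc_j(S)\ge{}&\sum_j\rho_j\int_0^{\rho_j}\Bigl(w_j^2(1+2\tau_j-\tau_j^2)+(1-\tau_j)w_ju_{S-j}\Bigr)dy\\
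&+\frac34\sum_{\{j,k\}}w_jw_k\int_0^{\min\{\rho_j,\rho_k\}}\min\{\omega_j,\omega_k\}\,dy.
\end{align*}
The right side is a quadratic form in the weights. We compare it term by term with $3/2$ times the right side of \eqref{eq:feas}.

The diagonal term of $j$ is $p_j^2\int_0^1(1+2\tau-\tau^2)=\frac{181}{120}p_j^2\ge\frac32p_j^2$.

For a pair, scale so that $\rho_j=1$ and $\rho_k=t\le1$. Then $p_jp_k=tw_jw_k$ and $\min\{\omega_j,\omega_k\}=\tau(y)$. The coefficient of $w_jw_k$ is
\[
\frac23t^2+\int_0^t\Bigl(1-\frac{\tau(y)}4\Bigr)dy+\int_t^1(1-\tau(y))\frac{t^3}{y^3}\,dy
=\frac32t+\frac{t^2}{48}\Bigl(5-t-12t\ln\frac1t\Bigr).
\]
This is at least $\frac32t$, since $t+12t\ln(1/t)\le12e^{-11/12}<5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hold}]
By Lemma~\ref{lem:feasible} and Theorem~\ref{thm:que}, some random ordering of $S$ has expected completion times at most $c_j(S)$. The machine samples this ordering. After processing a job, it holds the job for the difference between the two expectations, and meanwhile continues with the other jobs. This realizes \eqref{eq:hold} using only the list $S$.

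For any list $Z$ and any $g\ge0$, we have $\sum_{j\in Z}(2w_j-g)_+^2\le(2w(Z)-g)^2$. Indeed, if any of the positive parts is nonzero, then their sum is at most $2w(Z)-g$. Equivalently,
\[
\sum_{j\in Z}\Psi(w_j,g)\le w(Z)^2+Q(Z)+\tfrac14g^2.
\]
Take $Z=Y_y$ and $g=g_X(y)$, and integrate. By \eqref{eq:smith} and \eqref{eq:hold},
\[
D(X,Y)\le\tfrac43\SR(Y)+\tfrac16\|g_X\|^2.
\]

Next apply Lemma~\ref{lem:key} with $S=X$ and with the set $T$ that attains the maximum defining $g_X(y)$. It gives $\sum_{j\in X_y}\delta_j^2\ge\frac{10}3(g_X^2-u_X^2)$. By \eqref{eq:delta} and Lemma~\ref{lem:u},
\[
\tfrac32C(X)\ge\ip{f_X,u_X}+\tfrac56\bigl(\|g_X\|^2-\|u_X\|^2\bigr)=\tfrac56\|g_X\|^2.
\]
Thus $D(X,Y)\le\frac43\SR(Y)+\frac3{10}C(X)$. Lemma~\ref{lem:smooth} gives the bound $\frac43\cdot\frac{10}7=\frac{40}{21}$.
\end{proof}

\section{Concluding remarks}

We have not determined the best price of anarchy of a regular policy on general instances. It lies between $49/30$ and $40/21$, and we have no reason to believe that either end is tight. We also make no claim that \Hold\ can be computed efficiently. It would be interesting to know whether a ratio below $2$ is possible without delays, or together with a guarantee that pure equilibria exist.

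\begin{thebibliography}{99}\small
\bibitem{BGR} K. Bhawalkar, M. Gairing and T. Roughgarden. Weighted congestion games: the price of anarchy, universal worst-case examples, and tightness. \emph{ACM Trans. Econ. Comput.} 2, 2014.
\bibitem{CFKKM} I. Caragiannis, M. Flammini, C. Kaklamanis, P. Kanellopoulos and L. Moscardelli. Tight bounds for selfish and greedy load balancing. \emph{Algorithmica} 61, 2011.
\bibitem{CGV} I. Caragiannis, V. Gkatzelis and C. Vinci. Coordination mechanisms, cost-sharing, and approximation algorithms for scheduling. \emph{WINE}, 2017.
\bibitem{CGS} G. Christodoulou, V. Gkatzelis and A. Sgouritsa. Resource-aware cost-sharing methods for scheduling games. \emph{Oper. Res.}, 2024.
\bibitem{CKN} G. Christodoulou, E. Koutsoupias and A. Nanavati. Coordination mechanisms. \emph{Theoret. Comput. Sci.} 410, 2009.
\bibitem{CK} H. Cohn and A. Kumar. Universally optimal distribution of points on spheres. \emph{J. Amer. Math. Soc.} 20, 2007.
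\bibitem{Cole} R. Cole, J. R. Correa, V. Gkatzelis, V. Mirrokni and N. Olver. Inner product spaces for MinSum coordination mechanisms. \emph{STOC}, 2011; arXiv:1010.1886. Journal version: Decentralized utilitarian mechanisms for scheduling games, \emph{Games Econ. Behav.} 92, 2015.
\bibitem{GV} S. W. Graham and J. D. Vaaler. A class of extremal functions for the Fourier transform. \emph{Trans. Amer. Math. Soc.} 265, 1981.
\bibitem{HM} S. Hart and A. Mas-Colell. Potential, value, and consistency. \emph{Econometrica} 57, 1989.
\bibitem{Kas} D. Kashaev. Selfish, local and online scheduling via vector fitting. \emph{SODA}, 2026; arXiv:2505.10082.
\bibitem{PG} D. Paccagnan and M. Gairing. In congestion games, taxes achieve optimal approximation. \emph{Oper. Res.}, 2024.
\bibitem{Que} M. Queyranne. Structure of a simple scheduling polyhedron. \emph{Math. Program.} 58, 1993.
\bibitem{Rou} T. Roughgarden. Intrinsic robustness of the price of anarchy. \emph{J. ACM} 62, 2015.
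\bibitem{Vaa} J. D. Vaaler. Some extremal functions in Fourier analysis. \emph{Bull. Amer. Math. Soc.} 12, 1985.
\end{thebibliography}

\appendix

\section{Lower Bounds}\label{app:lower}

We first show that, for regular policies, a bound on pure equilibria forces a smoothness inequality.

\begin{lemma}\label{lem:converse}
Assume the hypothesis of Theorem~\ref{thm:lower}, and fix $\omega>1$. There is a $\mu\in(0,1)$ such that all lists $X,Y$ whose weights are integer powers of $\omega$ satisfy
\[
D(X,Y)\le\mu C(X)+(1-\mu)B(X,Y),\qquad B(X,Y):=\gamma\SR(Y)+K\eta(X)+K\eta(Y).
\]
\end{lemma}
\begin{proof}
Take finitely many such pairs $(X_a,Y_a)$ and coefficients $\pi_a>0$. Let $D$, $C$ and $B$ be the corresponding weighted sums of $D(X_a,Y_a)$, $C(X_a)$ and $B(X_a,Y_a)$. We claim that $D>C>B$ is impossible. Suppose it holds, and choose $\sigma>1$ with $D>\sigma^2C$.

\smallskip\noindent\emph{The instance.}
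Let $L$ and $M$ be large integers. For each $a$ and each $(k,l)\in\{1,\dots,L\}^2$, create $\lceil M\pi_a\omega^{-k}\sigma^{-l}\rceil$ machines. Each has \emph{residents} $X_a$ and \emph{slots} $Y_a$, with all weights multiplied by $\omega^k$ and all processing times by $\sigma^l$.

A resident has class $(k',l')$ if its weight is $\omega^{k'}$ and its expected completion time lies in $(\sigma^{l'-1},\sigma^{l'}]$. A slot has class $(k',l')$ if its weight is $\omega^{k'}$ and, were it alone added to the residents, its expected completion time would lie in $[\sigma^{l'},\sigma^{l'+1})$.

By regularity, each class contains at most $M\omega^{-k'}\sigma^{-l'}\sigma C+O(1)$ residents. There is a constant $L_0$, independent of $L$ and $M$, such that each class in $[L_0,L-L_0]^2$ contains at least $M\omega^{-k'}\sigma^{-l'}D/\sigma$ slots. For fixed $L$ and large $M$, we can therefore match each resident of these classes to its own slot of the same class. To keep the resident's machine and the slot's machine distinct, take two copies of the construction and match across the copies.

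The jobs of the instance are the residents. A matched job has one alternative machine, that of its slot, where it has the slot's processing time. An unmatched job gets a private alternative machine, where its processing time equals its present expected completion time. All other processing times are infinite. No job gains by moving, so the residents form a pure equilibrium $x$.

The unmatched jobs lie in $O(L)$ classes, each of total cost $O(M)$. Bounding $\OPT$ by sending every job to its alternative, we get
\[
C(x)\ge2ML^2C,\qquad \gamma\OPT+K\bar\eta\le2ML^2B+O(ML)+O_L(1).
\]
Taking $L$ and then $M$ large contradicts the hypothesis. This proves the claim.

\smallskip\noindent\emph{Separation.}
The points $(D-C,C-B)$ form a convex cone that misses the open positive quadrant. So there are $s_1,s_2\ge0$, not both zero, with $s_1(D-C)+s_2(C-B)\le0$ throughout. Taking $X$ empty and $Y$ a single job shows that $s_2>0$. Taking $Y$ empty and $X$ a long list of unit jobs shows that $s_1>0$.

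The desired inequality follows with $\mu=1-s_2/s_1<1$. Finally, let $X$ consist of $k^2$ unit jobs and $Y$ of $k$ unit jobs. Then $D(X,Y)\ge k^3/2$ by \eqref{eq:feas} and anonymity, while $B(X,Y)=O(k^2)$. Hence $\mu>0$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:rand}]
Let $\gamma$ be the pure PoA of \Rand, and fix $t\in(0,1)$. Apply Lemma~\ref{lem:converse} with $K=0$ and $\omega=1/t$. Let $Y$ consist of the jobs $(w_j,p_j)=(t^j,t^{-j})$ for $1\le j\le n$. Form $X$ by taking $\lfloor1/(2\mu t^M)\rfloor$ copies of each job of $Y$, with both weight and processing time multiplied by $t^M$.

As $M\to\infty$, equation \eqref{eq:randcost} gives
\[
\tfrac1{4\mu}\|Y\|_R^2+n\le(1-\mu)\gamma\SR(Y).
\]
In \eqref{eq:kernels} we have $a_j=1$ and $z_j=j$. So $\|Y\|_R^2/n\to\theta^2/2$ and $\SR(Y)/n\to1/(1-t)$ as $n\to\infty$. Therefore
\[
\gamma\ge(1-t)\,\frac{1+\theta^2/(8\mu)}{1-\mu}\ge F(t),
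\]
since the middle expression is minimized at $\mu=\theta/(\theta+R)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\mu$ from Lemma~\ref{lem:converse}. All jobs in this proof have unit weight. Let $Y$ consist of jobs with $p_j=\sqrt{n/j}-1$ for $1\le j<n$. Then, as $n\to\infty$,
\[
\SR(Y)=\sum_jjp_j\sim\frac{n^2}6,\qquad \sum_j\frac{p_j}{1+p_j}\sim\frac n3,\qquad \eta(Y)=O(n).
\]
Let $X$ contain, independently for each $j$, a Poisson number of copies of $j$ with mean $n_j=1/(\mu(1+p_j))$. Then $\mathbb E\,\eta(X)=O(n)$. Put $d_j=\mathbb E\,c_j(X+j)$.

These expectations are finite. To see this, let $S$ be a list of $k$ copies of jobs from $Y$. For each $j\in S$, apply Lemma~\ref{lem:converse} to $S-j$ and $k$ copies of $j$, and average over $j$. This gives $C(S)\le\mu\max_jC(S-j)+O(k^2)$, so $C(S)=O(k^2)$.

For Poisson counts, $\mathbb E\,C(X)=\sum_jn_jd_j$ and $\mathbb E\sum_{k\in X}p_kc_k(X)=\sum_jn_jp_jd_j$. By \eqref{eq:feas} and Jensen's inequality, the latter is at least $\frac12(\sum_jn_jp_j)^2$. Since $1-\mu n_j=\mu n_jp_j$,
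\[
\mathbb E\bigl[D(X,Y)-\mu C(X)\bigr]=\mu\sum_jn_jp_jd_j\ge\frac1{2\mu}\Bigl(\sum_j\frac{p_j}{1+p_j}\Bigr)^2\sim\frac{n^2}{18\mu}.
\]
Comparing this with Lemma~\ref{lem:converse} gives
\begin{equation}\label{eq:third}
\gamma\mu(1-\mu)\ge\tfrac13,
\end{equation}
and so $\gamma\ge4/3$.

Now let $K=0$, and let $c$ be the expected completion time of a lone unit job. Apply Lemma~\ref{lem:converse} with $Y$ a single unit job, and with $X$ first empty and then a single unit job. We get
\[
c\le(1-\mu)\gamma,\qquad \tfrac32\le\mu c+(1-\mu)\gamma.
\]
Hence $\gamma(1-\mu^2)\ge3/2$. This gives $\gamma\ge49/30$ when $\mu\ge2/7$, and \eqref{eq:third} gives the same when $\mu\le2/7$.

For a prompt policy $c=1$, so $\gamma\ge1+\frac1{2(1-\mu)}$. Combining this with \eqref{eq:third}, and splitting at $\mu=(9-\sqrt{33})/12$, gives $\gamma\ge(1+\sqrt{33})/4$.
\end{proof}

\section{The lattice inequality for Rand}\label{app:lattice}

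\begin{proof}[Proof of Lemma~\ref{lem:lattice}]
From $0.244\le t\le0.245$ we get $1.406<\Delta<1.411$ and $1.8<\alpha<1.812$. The choice of $t_0$ gives $\alpha=(1-t)^2\theta\theta'$. This says that the $t$-derivative of $\alpha\frac{1+t}{1-t}-\theta^2$, with $\alpha$ held fixed, vanishes. Equivalently,
\begin{equation}\label{eq:stat}
\sum_{k\ge1}kv'(k)=0.
\end{equation}
Define the even functions
\[
Iv(z)=\frac{\sin^2\pi z}{\pi^2}\Bigl(\sum_{k\in\mathbb Z}\frac{v(k)}{(z-k)^2}+\sum_{k\ne0}\frac{v'(k)}{z-k}\Bigr),
\qquad h(z)=Iv(z)-\Sigma\,\frac{\sin^2\pi z}{\pi^2z^2}.
\]
We show that $h$ is positive definite and that $h\le v$. Since $v(0)-h(0)=\Sigma$ and $a_j\ge0$, these two facts give
\[
\sum_{j,k}a_ja_kv(z_j-z_k)\ge\sum_{j,k}a_ja_kh(z_j-z_k)+\Sigma\sum_ja_j^2\ge\Sigma\sum_ja_j^2.
\]

\smallskip\noindent\emph{Positive definiteness.}
We use the identities
\[
\frac{\sin^2\pi z}{\pi^2z^2}=2\int_0^1(1-\xi)\cos(2\pi\xi z)\,d\xi,\qquad
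\frac{\sin^2\pi z}{\pi^2z}=\frac1\pi\int_0^1\sin(2\pi\xi z)\,d\xi.
\]
Together with \eqref{eq:stat}, they give $h(z)=\frac2\pi\int_0^1H(2\pi(1-\xi))\cos(2\pi\xi z)\,d\xi$, where
\[
H(\psi)=-\psi\sum_{k\ge1}v(k)(1-\cos k\psi)-\sum_{k\ge1}v'(k)(k\sin\psi-\sin k\psi).
\]
It suffices to show that $H(\psi)\ge0$ for $\psi>0$.

For $z>0$ we have $-v(z)=(2-\alpha)t^z-2t^{3z}+2t^{5z}-\cdots$. Summing the geometric series in $k$ gives
\[
H(\psi)=\psi(1-\cos\psi)\bigl((2-\alpha)T_1-2T_3+2T_5-\cdots\bigr),
\]
where
\[
T_n=\frac{t^n(1+t^n)}{1-t^n}\cdot\frac{1-\sigma_n\sin\psi/\psi}{1-2t^n\cos\psi+t^{2n}}>0,\qquad \sigma_n=\frac{n\Delta}{\sinh n\Delta}.
\]
Since $\sigma_1<0.734$ and $\sin\psi/\psi\le(2+\cos\psi)/3$,
\[
T_1\ge0.4\cdot\frac{0.266+0.244(1-\cos\psi)}{0.572+0.49(1-\cos\psi)}\ge0.186.
\]
For $n\ge3$ we have $\sigma_n<0.125$. As $\sin\psi/\psi\ge-1/\pi$, it follows that $T_n\le1.04\,t^n(1+t^n)/(1-t^n)^3\le1.11\,t^n$. Therefore
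\[
(2-\alpha)T_1>0.034>0.033>2(T_3+T_7+\cdots),
\]
and $H\ge0$.

\smallskip\noindent\emph{The inequality $h\le v$.}
By symmetry and continuity, we may assume that $z>0$ is not an integer. Put $q_n=(n+\frac12)\pi/\Delta$. We claim that
\begin{equation}\label{eq:error}
\frac{Iv(z)-v(z)}{\sin^2\pi z}=\int\frac{d\nu(q)}{z^2+q^2},
\end{equation}
where $\nu$ is the finite signed measure on $(0,\infty)$ with density $\frac{2\alpha}\pi\,q\sin(\Delta q)/\sinh^2\pi q$ and with an atom of mass $-\frac2\Delta(-1)^nq_n/\sinh^2\pi q_n$ at each $q_n$, $n\ge0$.

The left side of \eqref{eq:error} is linear in $v$, so we treat the two terms of $v$ separately. For $e^{-\Delta|z|}$, integrate
\[
\frac{2\zeta e^{-\Delta\zeta}}{(z^2-\zeta^2)\sin^2\pi\zeta}
\]
around the right half-plane, indenting at $0$. The residues at the positive integers, with half the residue at $0$, give the interpolation series. The residue at $\zeta=z$ gives $-e^{-\Delta z}/\sin^2\pi z$. The integral along the imaginary axis gives the density.

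For $\sech\Delta z$, expand $\sech(\Delta z)/\sin^2\pi z$ in partial fractions, using $\sech\Delta z=\frac2\Delta\sum_{n\ge0}(-1)^nq_n/(z^2+q_n^2)$. The poles at the integers give the interpolation series, and the poles at $\pm iq_n$ give the atoms. This proves \eqref{eq:error}.

Multiply \eqref{eq:error} by $z^2$ and let $z\to\infty$ through half-integers. By \eqref{eq:stat}, the total mass of $\nu$ is $\Sigma/\pi^2$. Hence
\[
v(z)-h(z)=\frac{\sin^2\pi z}{z^2(z^2+q_0^2)}\int\frac{z^2+q_0^2}{z^2+q^2}\,q^2\,d\nu(q).
\]
It remains to show that the last integral is positive. Note that $1.113<q_0<1.118$, and that the fraction inside the integral is at least $1$ for $q\le q_0$ and at most $1$ for $q\ge q_0$.

The atoms form an alternating series with terms of decreasing size. They contribute at least
\[
-\frac{2q_0^3}{\Delta\sinh^2\pi q_0}>-0.0074.
\]
For the density, use $\sin\Delta q\ge q/q_0$ on $[0,q_0]$, $\sin\Delta q\ge0$ on $[q_0,2q_0]$, and $\sinh^2\pi q\le e^{2\pi q}/4$. It contributes at least
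\[
\frac{2\alpha}\pi\Bigl(\frac4{q_0}\int_0^{q_0}q^4e^{-2\pi q}\,dq-\int_{2q_0}^\infty\frac{q^3\,dq}{\sinh^2\pi q}\Bigr)
>\frac{3.6}\pi\,(0.0072-0.00001)>0.0082.
\]
Here we used $\int_0^{q_0}q^4e^{-2\pi q}dq=24(2\pi)^{-5}\bigl(1-e^{-b}\sum_{i=0}^4b^i/i!\bigr)$ with $b=2\pi q_0>6.99$, for which the bracket exceeds $0.825$. The two contributions have a positive sum, so $h\le v$.
\end{proof}

\end{document}
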